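\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\Rea{\mathrm{Re}\,}
\newcommand{\stmt}[1]{\par\vspace{.1in}\noindent{\bf #1}}
\newcommand{\step}[1]{\par\vspace{.1in}\noindent{\em #1}\par\nopagebreak\vspace{.1in}}
\newcommand{\gap}{\par\vspace{.1in}}
\begin{document}
\title{Conic angles on non-orientable spherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all possible angles of metrics of curvature $1$ with conic
singularities on closed non-orientable surfaces. The Gauss--Bonnet
inequality is sufficient, apart from an explicit family of pairs of
angles on the projective plane. Together with the known results for
orientable surfaces, this determines the possible angles on every closed
surface.

We also answer the same question for all compact surfaces with smooth
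geodesic boundary. There the only exceptions occur on the disk.
\vspace{.1in}

\noindent
2020 MSC: 57M50, 53C45, 30F50. Keywords: spherical metrics, conic
singularities, projective plane, geodesic boundary, flat metrics.
\end{abstract}

Which angles can a metric of curvature $1$ with conic singularities have
on a compact connected surface $X$? Only the topological type of $X$ is
given here; the conformal structure and the singular points may be
chosen freely. We call such metrics {\em spherical}. A singularity has
{\em angle} $\alpha$ if the total angle around it is $2\pi\alpha$ radians.
A collection
\begin{equation}\label{A}
\alpha_1,\ldots,\alpha_n,\qquad \alpha_j>0,\quad \alpha_j\neq1,
\end{equation}
is {\em realizable} on $X$ if it is the list of angles of a spherical
metric on $X$. The boundary of $X$, if present, must consist of smooth
closed geodesics, and the singularities must lie in the interior.
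Since the area is positive, the Gauss--Bonnet formula gives the
necessary condition
\begin{equation}\label{GB}
\chi(X)+\sum_{j=1}^n(\alpha_j-1)>0.
\end{equation}

For closed orientable surfaces the answer is known. On the sphere,
Mondello and Panov \cite{MP} found one more necessary inequality, and
proved existence when it is strict. The case of equality was settled by
Eremenko \cite{E2}. In positive genus, (\ref{GB}) is sufficient
\cite{MP2}.

The non-orientable case does not follow from these results: one needs a
metric on the orientable double cover which is invariant under the deck
involution. We have found no treatment of this case in the literature.
It turns out to contain a new obstruction.

\stmt{Theorem 1.} {\em Let $X$ be a closed non-orientable surface.
A collection (\ref{A}) satisfying (\ref{GB}) fails to be realizable on
$X$ if and only if $X$ is the projective plane, $n=2$, and}
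\begin{equation}\label{exc}
\alpha_1+\alpha_2\ \mbox{\em is an odd integer},\qquad
|\alpha_1-\alpha_2|<1.
\end{equation}

Thus the realizable pairs on the projective plane form the region
defined by (\ref{GB}), with an infinite sequence of slits. Most of the
existence statement will be derived from the solution of the problem for
surfaces with boundary.

\stmt{Theorem 2.} {\em Let $X$ be a compact surface with non-empty
boundary, orientable or not. A collection (\ref{A}) satisfying
(\ref{GB}) fails to be realizable on $X$ if and only if $X$ is the disk,
\begin{equation}\label{res}
n=2,\qquad \alpha_1,\alpha_2\notin\Z,\qquad \alpha_1+\alpha_2\in\Z,
\end{equation}
and}
\begin{equation}\label{exc2}
|\alpha_1-\alpha_2|<1\quad\mbox{\em or}\quad 2\alpha_1\in\Z.
\end{equation}

When $\alpha_1,\alpha_2$ are half-integers, the metrics in question lift
to rectangular tori. In this special case our non-existence statements
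overlap with those of Lin and Wang \cite{LW}, Eremenko and Gabrielov
\cite{EG}, and Chen and Lin \cite{CL}. Our proof applies to all angles
and does not use elliptic functions.
\gap

We fix some terminology. Away from the singularities, a spherical metric
is the pull-back of the metric of the unit sphere by a multivalued
{\em developing map} $f$. On an orientable surface the monodromy of $f$
consists of rotations. A {\em polygon} is a closed disk with a metric of
curvature $1$, without interior singularities, bounded by finitely many
geodesic sides. Its developing map is single-valued but need not be
injective. {\em Angles of polygons are measured in units of $\pi$}, so
that a polygon and its double have the same angles. A {\em lune} of
angle $\alpha>0$ is the digon swept out by a meridian which is rotated
through $\pi\alpha$ radians.

We use the following facts about spherical metrics on the sphere, see
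\cite{Tro,E1}. In them an angle is allowed to equal $1$.
\gap

\noindent
(T0) If there are two conic points, their angles are equal. In
particular, the two angles of a digon are equal.
\gap

\noindent
(T1) Three non-integer angles $x,y,z$ occur if and only if the number
$$D=\cos^2\pi x+\cos^2\pi y+\cos^2\pi z
+2\cos\pi x\cos\pi y\cos\pi z-1$$
is negative. With $s=(x+y+z)/2$ one has
\begin{equation}\label{D}
D=4\cos\pi s\,\cos\pi(s-x)\,\cos\pi(s-y)\,\cos\pi(s-z).
\end{equation}

\noindent
(T2) If $x$ is an integer and $y,z$ are not, then these angles occur if
and only if one of $y+z$, $|y-z|$ is an integer which is at most $x-1$
and has the same parity as $x-1$.
\gap

The next observation is a standard use of the reflection principle.

\stmt{Proposition 1.} {\em Consider a conformal spherical metric on the
Riemann sphere, and at least three marked points on a circle $L$ which
include all singularities. Suppose that the Schwarzian derivative of $f$
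is symmetric with respect to $L$, and that of any two consecutive marked
points at least one has a non-integer angle. Then the reflection in $L$
is an isometry, and $L$ cuts the sphere into two polygons.}
\gap

{\em Proof.} By the symmetry of the Schwarzian, $f$ maps each arc of $L$
between marked points into a circle. At a point with non-integer angle,
the two adjacent circles cross transversally. The product of the
reflections in them is the local monodromy. This is a non-trivial
rotation which fixes both intersection points, so these points are
antipodal. Hence all our circles are great circles, and the statement
follows by reflection.
\gap

For three marked points the Schwarzian is determined by the angles, so
its symmetry is automatic.

For a collection (\ref{A}), put
$$x_j=\alpha_j-1,\qquad \beta=1+\sum_{j=1}^n x_j.$$
Thus $\beta$ is the angle obtained by merging all singularities, and
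(\ref{GB}) says that $\beta>1-\chi(X)$. In particular $\beta>0$ for all
surfaces in Theorems 1 and~2. For distinct $a_1,\ldots,a_n\in\C$ let
\begin{equation}\label{omega}
\omega=\prod_{j=1}^n(z-a_j)^{x_j}\,dz.
\end{equation}
Then $|\omega|$ is a flat metric on $\C$ with angles (\ref{A}). If
$\beta$ is an integer, the branch of $\omega$ asymptotic to
$z^{\beta-1}dz$ is single-valued near infinity. Its integral over a
large circle is $2\pi iP(a)$, where $P(a)$ is the coefficient of
$t^\beta$ in $\prod(1-a_jt)^{x_j}$. We will need to know whether this
period can vanish.

\stmt{Proposition 2.} {\em Suppose that $\beta$ is a positive integer,
$n\geq3$, and not all $\alpha_j$ are integers. Then $P\not\equiv0$, and
$P$ has a zero with pairwise distinct coordinates.}
\gap

{\em Proof.} At least two exponents, say $x_1$ and $x_2$, are not
integers. The polynomial $P$ is homogeneous of degree $\beta$. Up to
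sign, its coefficients at $a_1^\beta$, $a_2^\beta$ and
$a_1^{\beta-1}a_3$ are
$$\binom{x_1}{\beta},\qquad \binom{x_2}{\beta},\qquad
x_3\binom{x_1}{\beta-1},$$
and none of them is zero. If all zeros of $P$ lie on the diagonals, then
$P$ is a constant times a product of differences $a_i-a_j$. The first
coefficient shows that every factor involves $a_1$, and the second that
every factor involves $a_2$. So $P=c(a_1-a_2)^\beta$, and the third
coefficient vanishes, a contradiction.

\stmt{Example 1.} For the angles $3/2,3/2$ we have
$P=-(a_1-a_2)^2/8$, so the period never vanishes. These angles are
realizable neither on the disk nor on the projective plane. Yet the
doubled collection $3/2,3/2,3/2,3/2$ occurs on the sphere \cite{MP}.

\stmt{Example 2.} For the angles $3/2,3/2,2$ the form
$z(z^2-1)^{1/2}dz$ has zero period, and these angles are realizable on
both surfaces. The pair $5/2,1/2$ is realizable on the projective plane,
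but not on the disk.
\gap

{\em Sketch of the proof of Theorem 2.} We bend a large piece of the
flat surface $(\C,|\omega|)$ into a very small spherical disk. From a
distance, this disk looks like one singularity with angle $\beta$. It
can be substituted for such a singularity whenever some boundary
component of $X$ is free to absorb the change of monodromy. This
freedom is missing only on the disk with integer $\beta$, and there we
use Proposition 2. The remaining case (\ref{res}) is reduced to a
statement on triangles, which is proved by studying the foliation by
meridians.

Splitting of conic points is the method of Mondello and Panov
\cite{MP,MP2}. The passage between spherical metrics and foliated flat
surfaces is used by Eremenko \cite{E2} for co-axial metrics; our
meridians are the vertical lines of his flat metric $|df/f|$.
Attaching and removing lunes and hemispheres goes back to Klein
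\cite{K}.
\gap

{\em Proof of Theorem 2.}

\step{1. From a flat metric to a spherical cap.}

Fix distinct points $a_j$, and choose $R>\max|a_j|$ so large that
$$w_0(t):=1+\Rea\sum_{j=1}^n\frac{x_jRe^{it}}{Re^{it}-a_j}>0$$
for all real $t$. This is possible because $\beta>0$. Note that
$\int_0^{2\pi}w_0\,dt=2\pi\beta$. We allow $a$ to vary in a small
neighborhood of its initial value. Let $h=\prod|z-a_j|^{2x_j}$, and
consider the problem
\begin{equation}\label{pde}
-\Delta u=\delta^2he^{2u}\quad\mbox{for }|z|<R,\qquad
u=0\quad\mbox{for }|z|=R.
\end{equation}
As $x_j>-1$, the function $h$ belongs to $L^q$ for some $q>1$, and it
depends continuously on $a$ in this space. The Green operator of the
disk is bounded from $L^q$ to the continuous functions. So for small
$\delta\geq0$ the contraction principle gives a continuous solution $u$
of (\ref{pde}), which depends continuously on $(\delta,a)$ and vanishes
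for $\delta=0$. Near the circle $|z|=R$ this dependence is continuous in
every $C^k$ norm, by elliptic regularity.

For $\delta>0$ the metric $\delta e^u|\omega|$ is spherical, with angles
(\ref{A}). Let $v_\delta(t)$ be the speed of the boundary curve
$Re^{it}$ in this metric, and let $w_\delta(t)$ be the product of the
speed and the geodesic curvature. Then
$w_\delta=w_0+R\,\partial u/\partial|z|$. Therefore $v_\delta\to0$ and
$w_\delta\to w_0$ in $C^\infty$ as $\delta\to0$.

We extend the surface along the outer normals to its boundary. This
means attaching a collar with the metric
\begin{equation}\label{collar}
dr^2+\bigl(v_\delta(t)\cos r+w_\delta(t)\sin r\bigr)^2dt^2,
\qquad 0\leq r\leq 3\pi/4.
\end{equation}
The expression in parentheses is positive for small $\delta$. We obtain
a spherical disk $K_\delta$ with angles (\ref{A}), which we call the
{\em cap}. For $r>0$, the metrics (\ref{collar}) converge smoothly to
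$dr^2+w_0^2\sin^2r\,dt^2$. This is the standard spherical cone with
angle $\beta$.

\step{2. Splitting a singularity.}

\noindent
{\bf Lemma 1.} {\em Let $X$ be a compact orientable spherical surface
with geodesic boundary. Suppose that $X$ is smooth except at one point
$p$, where the angle is $\beta$, and that some boundary component $B$
has length not in $2\pi\Z$. Then every collection (\ref{A}) with this
value of $\beta$ is realizable on $X$.}
\gap

{\em Proof.} We use the Ehresmann--Thurston deformation argument.
Let $Y$ be the complement of an open ball of small radius $r_0$ about
$p$. Let $f:\tilde Y\to S^2\subset\R^3$ be the developing map on the
universal cover, and $\rho$ its monodromy. Identify the collar
$r_0\leq r\leq 2r_0$ of $Y$ with the same collar of $K_\delta$, so that
the metrics (\ref{collar}) converge to the metric of $Y$. The developing
maps of the caps can be normalized to converge to $f$ on a lift of this
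collar. Their monodromies $M_\delta$ along the loop $c$ around $p$ then
tend to $\rho(c)$.

The group $\pi_1(Y)$ is freely generated by $c$, by two loops for each
handle, and by the loops around the components of $\partial X$ other
than $B$. Define $\rho_\delta(c)=M_\delta$, and let $\rho_\delta=\rho$
on the other generators.

Over a collar of each boundary component of $Y$ we choose a
$\rho_\delta$-equivariant map which tends to $f$. It is enough to
specify it on one lift of the collar. Near $c$ we take the developing
map of the cap. Near the components of $\partial X$ other than $B$ we
keep $f$. Finally, $\rho(B)$ is the rotation through the length $\ell$
of $B$ about the axis of the great circle containing the image of $B$.
This rotation is not the identity. So $\rho_\delta(B)$ is conjugate, by
a rotation $U_\delta\to\mathrm{id}$, to the rotation about the same axis
through an angle $\ell_\delta\to\ell$. Near $B$ we multiply the
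longitude of $f$ about this axis by $\ell_\delta/\ell$, and then apply
$U_\delta$. The resulting map sends $B$ into a great circle.

To extend these maps, take a smooth compactly supported $\psi\geq0$ on
$\tilde Y$ whose translates by $\pi_1(Y)$ add up to $1$. The maps
$$y\mapsto\sum_{g\in\pi_1(Y)}\psi(g^{-1}y)\,\rho_\delta(g)f(g^{-1}y)
\in\R^3$$
are $\rho_\delta$-equivariant and tend to $f$ smoothly on compact sets.
Interpolate between them and the maps chosen near the boundary, using
cut-off functions on $Y$, and project radially to $S^2$. For small
$\delta$ the result is an equivariant immersion. It defines a metric of
curvature $1$ on $Y$ for which $\partial X$ is geodesic, and which
agrees with the metric of the cap near $c$. Gluing in the part of the
cap bounded by the curve $r=r_0$ proves the lemma.

\step{3. Surfaces other than the disk.}

We need the operation of {\em grafting}. Suppose that a singular point
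is joined to the boundary by a simple geodesic of length less than
$\pi/2$, perpendicular to the boundary. Slit the surface along it, slit
a hemisphere along a segment of the same length perpendicular to the
equator, and glue the banks crosswise. The topology does not change,
the angle increases by $1$, and the length of the boundary component
increases by $2\pi$. Similarly, one can glue in a slit sphere along a
simple geodesic of length less than $\pi$ between two singular points.
This increases both angles by $1$. Both operations can be repeated.

Let $X$ be orientable, with $E:=1-\chi(X)\geq1$, and let $\beta>E$. We
construct a metric on $X$ as in Lemma 1. In our construction the
singularity will be joined to the boundary by a short perpendicular, so
by grafting we may assume that $\beta\leq E+1$. Put $\gamma=\beta/(2E)$;
then $1/2<\gamma\leq1$.

Suppose that $\gamma<1$, and choose an irrational $b\in(2\gamma-1,1)$.
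There is a convex isosceles triangle with angles
$b,1-\gamma,1-\gamma$. Its equal sides are shorter than $\pi/2$, since
the base angles are acute. Remove it from the tip of the triangle with
angles $b,1/2,1/2$. This leaves a symmetric quadrilateral $Q$ with base
of length $\pi b$, right angles at the base, and angles $\gamma$ at the
top.

The surface $X$ is a thickening of a bouquet of $E$ circles. Cutting
along the bouquet, and along arcs from its vertex to the boundary,
divides $X$ into $2E$ quadrilaterals, one for each side of each circle.
Replace them by copies of $Q$, with the tops on the bouquet. We get a
spherical metric with geodesic boundary and one singularity, of angle
$2E\gamma=\beta$. The boundary lengths are irrational multiples of
$\pi$.

If $\gamma=1$, then $E=1$ and $X$ is an annulus. For $Q$ we take the
lune of angle $1/2$. One side is the base, and the other is divided
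symmetrically into two lateral sides and the top. The same gluing gives
$\beta=2$, and both boundary components have length $\pi$.

Lemma 1 now proves the theorem for orientable $X$ other than the disk.
On a geodesic boundary component we may identify each point with the
point half way around. This creates a cross-cap and no singularities,
and it preserves the Euler characteristic. Every non-orientable surface
with boundary is obtained in this way from a sphere with at least two
holes. So the theorem holds for these surfaces too.

\step{4. The disk, when (\ref{res}) does not hold.}

If $\beta\notin\Z$, apply Lemma 1 to the ball of radius $\pi/2$ in the
standard cone with angle $\beta$. Its boundary is a geodesic of length
$2\pi\beta$.

If all $\alpha_j$ are integers, then $f=\epsilon\int_0^z\omega$ is a
polynomial. For small $\epsilon>0$ the set $\{|f|\leq1\}$ is a disk
which contains all $a_j$ in its interior. The metric $2|df|/(1+|f|^2)$
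on it has the required properties.

In the remaining case Proposition 2 applies. Let $a^0$ be a zero of $P$
with distinct coordinates. Choose a small closed disk $W$ centered at
$a^0$, in a complex line, such that $P\neq0$ on $\partial W$. For
$a\in W$, develop the curve $Re^{it}$, $0\leq t\leq2\pi$, of the metric
$e^u|\omega|$ into the $\zeta$-plane with the metric
$$\frac{|d\zeta|}{1+\delta^2|\zeta|^2/4}.$$
Both metrics have curvature $\delta^2$. We start at $\zeta=0$, in the
same direction as the curve $\int_R^{Re^{it}}\omega$. Let
$\Phi(\delta,a)$ be the endpoint. The developed curve is determined by
its speed and curvature, so $\Phi$ is continuous up to $\delta=0$, and
$$\Phi(0,a)=2\pi iP(a).$$
This function has non-zero winding number on $\partial W$. Hence for
every small $\delta>0$ there is $a\in W$ with $\Phi(\delta,a)=0$.

For this $a$, the monodromy of the collar of $K_\delta$ fixes the
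initial point of the developed curve. So the spherical distance $d$
from this point to $f$ is a single-valued function on the collar. We
have $d=O(\delta)$ for $r=0$. The lines $t=\mathrm{const}$ are
geodesics, so along them $\cos d=\cos r+O(\delta)$, and this can be
differentiated in $r$. Therefore the set $d=\pi/2$ is a smooth closed
curve which meets each of these lines once. It is mapped into a great
circle, so it is a geodesic. It bounds the required disk in $K_\delta$.

\step{5. The disk, when (\ref{res}) holds.}

\noindent
{\bf Lemma 2.} {\em Let $T$ be a triangle with vertices $O,V_1,V_2$,
whose angles $\alpha_1,\alpha_2$ at $V_1,V_2$ satisfy (\ref{res}).
If the distance from $O$ to the side $V_1V_2$ is greater than $\pi/2$,
then $2\alpha_1\notin\Z$ and $|\alpha_1-\alpha_2|>1$.}
\gap

We prove this in part 6. Suppose that a disk with angles (\ref{res})
exists, and let $2\pi\phi$ be the length of its boundary. Attach to it
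the ball of radius $\pi/2$ in the standard cone with angle $\phi$ and
vertex $O$. By Proposition~1 the resulting sphere is the double of a
triangle $OV_1V_2$. The reflection preserves the attached closed ball,
and its fixed set there consists of two radii, which belong to the sides
$OV_1$ and $OV_2$. So this ball does not meet the side $V_1V_2$, and
Lemma 2 shows that (\ref{exc2}) fails.

Conversely, suppose that (\ref{exc2}) fails. Equality
$|\alpha_1-\alpha_2|=1$ would imply $2\alpha_1\in\Z$, so we may assume
that $\alpha_1-\alpha_2>1$. Write
$$\alpha_1=x+k+m,\qquad\alpha_2=1-x+k,$$
where $0<x<1$, $x\neq1/2$, and $k\geq0$ and $m$ are integers. Put $l=1$
if $x>1/2$, and $l=2$ if $x<1/2$. As $m>2-2x$, we have $m\geq l$.

Take a convex triangle $OV_1V_2$ with angles $x$ at $V_1$, $1-x$ at
$V_2$, and a small angle at $O$. Two copies of it form a lune, so
$|OV_1|+|OV_2|=\pi$. Thus $|OV_1|<\pi/2$ if $l=1$, and
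$|OV_1|>\pi/2$ if $l=2$.

Now take the lune whose angle is $1$ minus the angle at $O$. Glue an
initial segment of one of its sides to $OV_1$, placing its vertex at
$O$. The corner at $O$ disappears, and the other vertex of the lune
becomes the new $O$. The angle at $V_1$ increases by $1$, and $|OV_1|$
is replaced by $\pi-|OV_1|$. After doing this $l$ times we have
$\pi/2<|OV_1|<\pi$. The closed sector of radius $\pi/2$ about $O$ then
lies in the last lune and misses the seam. Remove this sector, and
double the remaining quadrilateral along the three sides other than the
cut. We obtain a disk with geodesic boundary and angles $x+l$, $1-x$.
Grafting $k$ spheres along $V_1V_2$, and $m-l$ hemispheres along the
perpendicular from $V_1$ to the boundary, gives the angles
$\alpha_1,\alpha_2$.

\step{6. Proof of Lemma 2.}

Normalize the developing map $f$ of $T$ so that $f(O)$ is the south
pole. Let $\phi$ be the angle at $O$. Let $C_1,C_2,\Gamma$ be the great
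circles which contain the images of the sides $OV_1$, $OV_2$, $V_1V_2$.
Since $\alpha_j\notin\Z$, we have $C_j\cap\Gamma=\{\pm f(V_j)\}$.

For $0\leq t\leq\phi$, let the {\em ray} $g_t$ be the geodesic which
leaves $O$ at the angle $t$ to $OV_1$. We stop it when it meets the
closed side $V_1V_2$, or when its length reaches $\pi$. Rays are mapped
into meridians, and so are the sides at $O$. Hence distinct rays can
meet only over the poles, and a ray with $0<t<\phi$ cannot meet the
sides at $O$ before it is stopped. By assumption, every ray is longer
than $\pi/2$.

Call $t$ {\em singular} if $g_t$ ends at $V_1$ or $V_2$ and is shorter
than $\pi$. There are finitely many singular values. We have the
following alternative.
\gap

\noindent
$(*)$ {\em On an interval free of singular values, either all rays are
shorter than $\pi$ and end inside the side $V_1V_2$, or all rays have
length $\pi$ and a common endpoint.}
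\gap

Indeed, a ray of the first kind meets $V_1V_2$ transversally, for
otherwise it would have entered this side through a vertex. So the first
condition is open. If rays of the first kind accumulated to a ray of
length $\pi$, then $\Gamma$ would pass through the poles. This is
incompatible with a transversal intersection, so the second condition is
also open. Finally, the endpoints of rays of length $\pi$ depend
continuously on $t$ and lie in a fiber of $f$, which is discrete. In the
second case of $(*)$ the rays sweep out a lune.

A singular value must exist. Otherwise $g_0$ and $g_\phi$ would have a
common endpoint by $(*)$, while the sides $OV_1$, $OV_2$ meet only at
$O$. After renumbering, some singular ray ends at $V_1$. Then $f(V_1)$
lies in the open northern hemisphere and is not the pole. So $\Gamma$
is not the equator, misses the poles, and meets each meridian exactly
once.

Let $\sigma$ be the half-turn of the sphere about the image of the
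midpoint of $V_1V_2$. It preserves $\Gamma$ and interchanges $f(V_1)$
and $f(V_2)$. As $\alpha_1+\alpha_2\in\Z$, it also interchanges $C_1$
and $C_2$. If $C_1\neq C_2$, then $\sigma$ preserves the pair of poles.
It cannot fix them, since its fixed points lie on $\Gamma$, so it
interchanges them. If $C_1=C_2$, then $f(V_2)=\pm f(V_1)$. In all cases,
\begin{equation}\label{lat}
f(V_2)=f(V_1),\ \mbox{or these two points have opposite latitudes},
\end{equation}
and the first possibility requires $C_1=C_2$.

Let $t_1$ be the largest $t$ for which $g_t$ ends at $V_1$. It is an
integer, because $f(V_1)\in C_1$, and $t_1<\phi$. We claim that there
are no singular values in $(t_1,\phi]$. If $t_2$ is the first one, then
$g_{t_2}$ ends at $V_2$, so $f(V_2)$ is in the northern hemisphere. By
(\ref{lat}), $f(V_2)=f(V_1)$, and $t_2-t_1$ is an even integer. Some of
the intermediate rays then pass over $\Gamma$ south of the equator,
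where they cannot end. By $(*)$, all rays with $t_1<t<t_2$ sweep out a
lune. Its second vertex is not a corner of $T$, and the rays are
disjoint, so $t_2-t_1=2$ and both sides of the lune leave this vertex in
the same direction. Following them until their image meets $\Gamma$, we
get $V_1=V_2$. This contradiction proves the claim.

By $(*)$, the rays with $t_1<t\leq\phi$ sweep out a lune, whose second
vertex lies inside the side $OV_2$. Thus $\phi-t_1\leq1$. In the case of
equality, both sides of the lune would leave this vertex along $OV_2$,
and $V_1$ would belong to the side $OV_2$. So
$$0<\phi-t_1<1.$$
It follows that $\phi\notin\Z$ and $C_1\neq C_2$, and that $f(V_2)$ lies
in the open southern hemisphere. If $2\alpha_1$ were an integer,
$\Gamma$ would be perpendicular to both $C_1$ and $C_2$, so it would be
the equator. Hence $2\alpha_1\notin\Z$.

It remains to compare the angles. If $t_1>0$, cut off the digon between
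$OV_1$ and $g_{t_1}$. By (T0) this decreases the angle at $V_1$ by
$t_1$. We are left with a triangle $O_0V_1V_2$, $O_0=O$, which has the
following properties for $l=0$:
\gap

\noindent
{\em $f(O_l)$ is a pole, the sides at $O_l$ are mapped into $C_1$ and
$C_2$, the angle at $O_l$ is less than $1$, and $|O_lV_1|<\pi$.}
\gap

In such a triangle the interior rays from $O_l$ do not lie over $C_1$ or
$C_2$, so they are not singular. Also $|O_lV_2|\neq\pi$, as $f(V_2)$ is
not a pole. If $|O_lV_2|>\pi$, then by $(*)$ the rays from $O_l$ sweep
out a lune, with second vertex $O_{l+1}$ on $O_lV_2$. One side of this
lune consists of $O_lV_1$ and a geodesic from $V_1$ to $O_{l+1}$ through
the interior. Removing the lune, we get a triangle $O_{l+1}V_1V_2$ with
the same properties. The angle at $V_1$ has decreased by $1$, and the
side ending at $V_2$ has become shorter by $\pi$.

We have seen that $|O_0V_2|>\pi$. So the process stops at some
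$l\geq1$, with $|O_lV_2|<\pi$. Now the rays from $O_l$, followed until
their images meet $\Gamma$, fill a convex triangle with vertices
$O_l,V_1,V_2$. Let $y_1,y_2\in(0,1)$ be its angles at $V_1,V_2$. Its
complement is empty or a digon, so (T0) gives
$$\alpha_1-\alpha_2=t_1+l+y_1-y_2.$$
If $l\geq2$, the right hand side is greater than $1$. If $l=1$, then
$f(O_1)$ is the north pole, and $|O_1V_1|<\pi/2<|O_1V_2|$. The larger
angle of a convex triangle is opposite to the larger side, so
$y_1>y_2$, and again $\alpha_1-\alpha_2>1$.

This proves Lemma 2, and with it Theorem 2.

\step{Proof of Theorem 1.}

A closed non-orientable surface $X$ is obtained from a sphere with
$2-\chi(X)$ holes by turning every boundary component into a cross-cap,
as in part 3. So Theorem 2 gives the required metric, unless $X$ is the
projective plane and (\ref{res}) holds. In this case let
$\alpha_1\geq\alpha_2$, and put $N=\alpha_1+\alpha_2$. By (\ref{GB}),
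$N\geq2$.

Suppose first that (\ref{exc}) fails. It is enough to find a triangle
with angles
\begin{equation}\label{tri}
x,\ y,\ \alpha_2,\qquad\mbox{where}\quad x+y=\alpha_1.
\end{equation}
Indeed, double it along the two sides adjacent to the angle $\alpha_2$.
The boundary of the resulting disk consists of two geodesic arcs of
equal length. Identifying each boundary point with the point half way
around merges the two corners, and gives a projective plane with angles
$\alpha_1,\alpha_2$. By Proposition 1, we only have to check (T1) or
(T2). There are three cases.

If $N=2k+1$, then $\alpha_1-\alpha_2\geq1$ and $\alpha_1\notin\Z$ imply
$\alpha_1>k+1$. Take $x=k+1$. Then $y+\alpha_2=x-1$, and (T2) applies.

If $N$ is even and the $\alpha_j$ are half-integers, then
$x=\alpha_1-\alpha_2$ is a positive odd integer. We have $y=\alpha_2$,
and (T2) applies again.

If $N$ is even and the $\alpha_j$ are not half-integers, then (\ref{D})
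becomes
$$D=4\cos\pi x\,\cos\pi(\alpha_1-x)\,\cos\pi\alpha_2.$$
This changes sign at $x=1/2$. Since $\alpha_1>1$, (T1) applies for some
$x$ close to $1/2$.
\gap

Now suppose that (\ref{exc}) holds, so that $N=2k+1$ and
$k<\alpha_j<k+1$. From here on the order of $\alpha_1,\alpha_2$ is
irrelevant. Assume that a metric exists, and lift it to the Riemann
sphere, with the deck transformation $z\mapsto-1/\overline z$. Two pairs
of antipodal points lie on a great circle, which we may take to be the
unit circle. So the singularities are $\pm a_1$, with angle $\alpha_1$,
and $\pm a_2$, with angle $\alpha_2$, where $|a_j|=1$.

The Schwarzian of $f$, considered as a quadratic differential, has
double poles whose leading coefficients depend only on the angles. Its
difference with its pull-back by $z\mapsto-z$ has at most simple poles,
so it is a constant multiple of
$$\frac{dz^2}{(z^2-a_1^2)(z^2-a_2^2)}.$$
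This differential is invariant under $z\mapsto-z$, while the difference
changes sign. So the difference is zero. The Schwarzian is thus
symmetric under $z\mapsto-z$, and therefore under
$z\mapsto1/\overline z$. By Proposition 1, the closed unit disk is a
quadrilateral $\Pi$ with angles $\alpha_1,\alpha_2,\alpha_1,\alpha_2$.

Let us check that $z\mapsto-z$ is an isometry of $\Pi$. We have
$f(-z)=M(f(z))$ with a linear-fractional $M$. To each vertex corresponds
the pair of antipodal points where the great circles of the adjacent
sides meet, and $M$ permutes these pairs. They cannot all coincide. For
if they were all equal to $\{0,\infty\}$, then $df/f$ would be a
meromorphic differential on the sphere with at least four poles and no
zeros. So the antipodal map and its conjugate by $M$ agree at four
points, and hence everywhere. This means that $M$ is a rotation.

Take a shortest path in $\Pi$ from $0$ to the boundary. Together with
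its image under $z\mapsto-z$, it forms a simple geodesic which cuts
$\Pi$ into two isometric halves.

If this geodesic ends inside two sides, it is perpendicular to them.
Each half is then a quadrilateral with angles
$1/2,1/2,\alpha_1,\alpha_2$. Attach along the cut a sector of radius
$\pi/2$ whose arc has the same length. We get a triangle which satisfies
the assumptions of Lemma 2. So $|\alpha_1-\alpha_2|>1$, contrary to
(\ref{exc}).

If the geodesic ends at two vertices, say $\pm a_1$, then each half is a
triangle with angles (\ref{tri}). The sum of these angles is odd, so
$D=0$ by (\ref{D}). By (T1), one of $x,y$, say $x$, is an integer, and
then $y$ is not. The integer $y+\alpha_2=2k+1-x$ has the parity of
$x-1$. If $y-\alpha_2$ is also an integer, it has the other parity,
because $2\alpha_2$ is then odd. So (T2) requires $2k+1-x\leq x-1$. This
gives $\alpha_1>x\geq k+1$, a contradiction. Theorem 1 is proved.
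\gap

{\em Remark 1.} Theorem 1 describes all positive $\alpha_j$ for which
the equation
$$\Delta u+e^{2u}=1+2\pi\sum_{j=1}^n(\alpha_j-1)\delta_{p_j}$$
on the round projective plane is solvable for some distinct points
$p_j$. We make no existence claim for prescribed $p_j$.
\gap

{\em Remark 2.} The obstruction (\ref{exc}) is not visible in the
monodromy. The fundamental group of the twice punctured projective plane
has generators $g,c_1,c_2$ with the single relation $g^2c_1c_2=1$, where
$g$ reverses orientation. Every rotation is the square of an
orientation-reversing isometry of the sphere. So there are
representations in $O(3)$, with the correct orientation character, for
any prescribed rotations at the two punctures. In contrast, the
inequality of \cite{MP} on the sphere is a condition on the monodromy.

\begin{thebibliography}{99}
\bibitem{CL} Z. Chen and C.-S. Lin, Sharp nonexistence results for
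curvature equations with four singular sources on rectangular tori,
Amer. J. Math. 142 (2020).
\bibitem{E1} A. Eremenko, Metrics of positive curvature with conic
singularities on the sphere, Proc. Amer. Math. Soc. 132 (2004),
3349--3355.
\bibitem{E2} A. Eremenko, Co-axial monodromy, Ann. Sc. Norm. Super.
Pisa Cl. Sci. 20 (2020); arXiv:1706.04608.
\bibitem{EG} A. Eremenko and A. Gabrielov, On metrics of curvature $1$
with four conic singularities on tori and on the sphere, Illinois J.
Math. 59 (2015).
\bibitem{K} F. Klein, Vorlesungen \"uber die hypergeometrische Funktion,
Springer, Berlin, 1933.
\bibitem{LW} C.-S. Lin and C.-L. Wang, Elliptic functions, Green
functions and the mean field equations on tori, Ann. of Math. 172
(2010), 911--954.
\bibitem{MP} G. Mondello and D. Panov, Spherical metrics with conical
singularities on a $2$-sphere: angle constraints, Int. Math. Res. Not.
(2016); arXiv:1505.01994.
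\bibitem{MP2} G. Mondello and D. Panov, Spherical surfaces with conical
points: systole inequality and moduli spaces with many connected
components, Geom. Funct. Anal. 29 (2019); arXiv:1807.04373.
\bibitem{Tro} M. Troyanov, Metrics of constant curvature on a sphere
with two conical singularities, Lecture Notes in Math. 1410, Springer,
Berlin, 1989, 296--306.
\end{thebibliography}
\end{document}
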